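\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\ord}{ord}

\title{Non-Euclidean Heron Simplices and Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend spherical and hyperbolic Heron triangles to simplices and study Guy's problem D22, which asks whether such simplices exist in all dimensions. On the sphere they do, and we construct them from rational points on elliptic curves. In hyperbolic space, every isosceles Heron triangle is a face of infinitely many Heron tetrahedra. Granting the Bombieri--Lang conjecture, of which proofs were recently announced, we show that hyperbolic Heron simplices have bounded dimension, and that every large spherical Heron simplex has a large face which is either all-right or given by our construction.
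\end{abstract}
\maketitle

\section*{}
A Euclidean simplex is called Heron if all its faces, from the edges up to the simplex itself, have rational volume. Heron triangles are classical, and infinite families of Heron tetrahedra are known (see \cite{Buchholz,CM,Fricke}). Problem D22 of Guy \cite{Guy} asks whether there are Heron simplices in every dimension. We know of no example beyond dimension 3.

Following Hartshorne and van Luijk \cite{HvL}, call a hyperbolic length $x$ \emph{rational} if $e^x\in\Q$. An angle or a spherical length is \emph{rational} if its sine and cosine are. Lal\'in and Mila \cite{LM} used elliptic curves to study the hyperbolic triangles with rational sides and angles, and Huang, Lal\'in and Mila \cite{HLM} treated the spherical ones. They found that curvature can change the answer to a classical question, notably the congruent number problem.

Here we take up problem D22 in these two geometries. All simplices are compact and non-degenerate. We call a spherical or hyperbolic simplex a \emph{Heron simplex} if its edge lengths, and the dihedral angles of all its faces of dimension $\geq2$ (itself included), are rational. For triangles this is the definition of \cite{LM,HLM}. An $n$-simplex depends on $\binom{n+1}{2}$ parameters, and the definition asks about $2^{n+1}$ numbers to be squares. The sphere has one obvious example in each dimension, the \emph{all-right} simplex, whose edges have length $\pi/2$.

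To obtain others, let $\kappa\in\Q^\times$ and let $E_\kappa$ be the set of rational triples $P=(\sn P,\cn P,\dn P)$ with
\[
\sn^2P+\cn^2P=1,\qquad \kappa\sn^2P+\dn^2P=1,\qquad (\cn P,\dn P)\neq(0,0).
\]
It is a group under Jacobi's addition law. For $\kappa\ne1$ it is the group of rational points of an elliptic curve.

\begin{theorem}\label{th:sphere}
Let $\kappa$ be a nonzero rational square, and let $P_0,\dots,P_n\in E_\kappa$ be distinct modulo $2$-torsion. Then the numbers $\cn(P_i-P_j)$ are the cosines of the edge lengths of a spherical Heron $n$-simplex. Every spherical Heron triangle with no side or angle equal to $\pi/2$ is a face of such a simplex, for every $n\geq2$.
\end{theorem}

We call these the \emph{Jacobi simplices}. The same curves produce hyperbolic examples in dimension 3.

\begin{theorem}\label{th:tetra}
Every isosceles hyperbolic Heron triangle is a face of infinitely many hyperbolic Heron tetrahedra.
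\end{theorem}

For instance, the tetrahedron with two opposite edges of lengths $\log\frac{17}{8}$ and $\log\frac{37}{13}$, and four edges of length $\log2$, is Heron.

The main theorem describes what happens in large dimension. It uses the weak Bombieri--Lang conjecture:
\begin{quote}
(BL) On a variety of general type and positive dimension over a number field, the rational points are not Zariski dense.
\end{quote}

\begin{theorem}\label{th:main}
Assume {\upshape(BL)}.
\begin{enumerate}
\item[(a)] The dimension of hyperbolic Heron simplices is bounded.
\item[(b)] For every $m$ there is an $N$ such that every spherical Heron simplex of dimension at least $N$ has an $m$-dimensional face which is all-right or a Jacobi simplex.
\end{enumerate}
\end{theorem}

Proofs of (BL) were announced this month by OpenAI \cite[Theorem C]{OpenAI} and by Alp\"oge and a collaborator; see \cite[Corollary 2.2]{Desai} for the statement. We have not checked them, so we keep (BL) as a hypothesis. No other theorem in this paper depends on it. The bound in (a) is not explicit, and we do not know whether a hyperbolic Heron $4$-simplex exists.

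Earlier applications of (BL) to rational distances, such as \cite{ABT,Desai}, work in a space of fixed dimension and confine the points to a proper subvariety. Here we must also identify the exceptional families, since by Theorem~\ref{th:sphere} there are some. This is done by the following rigidity statement. For a matrix $G$, we write $p_S$ for the principal minor with index set $S$, and
\[
R_S=p_S\Big/\prod_{\{i,j\}\subset S}p_{ij}.
\]
We abbreviate $S\cup\{i,j\}$ to $Sij$, and so on.

\begin{theorem}\label{th:rigid}
Let $Y_1,\dots,Y_n$, with $n\geq6$, be smooth projective varieties over an algebraically closed field of characteristic $0$. Let $G$ be a symmetric matrix with $G_{ii}=1$, whose entry $G_{ij}$ for $i\neq j$ is a rational function on $Y_i\times Y_j$ with a pole along a prime divisor $Z_{ij}$ dominating both factors. Suppose that every $p_S$ is the square of a rational function. Then $R_S$ is a nonzero constant for $|S|\leq n-2$, and $R_{1234}=R_{123}R_{124}$.
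\end{theorem}

No hyperbolic tetrahedron satisfies this last identity, because its two sides would have opposite signs. To pass from Theorem~\ref{th:rigid} to Theorem~\ref{th:main}, we combine Ramsey's theorem with the method of fibered powers of Caporaso, Harris and Mazur \cite{CHM} and Abramovich \cite{Abr}.

Section~\ref{sec:gram} expresses the Heron condition in terms of minors. Sections~\ref{sec:sphere} and~\ref{sec:tetra} contain the spherical and hyperbolic constructions. Theorem~\ref{th:rigid} is proved in Section~\ref{sec:rigid}, and Theorem~\ref{th:main} in Section~\ref{sec:large}.

\section{Heron simplices -- Gram matrices}\label{sec:gram}

Let $\eps=1$ on the sphere and $\eps=-1$ in hyperbolic space. The Gram matrix of a simplex with edge lengths $d_{ij}$ is $G_{ij}=\cos d_{ij}$ (resp.\ $\cosh d_{ij}$). A real symmetric matrix with unit diagonal arises in this way exactly when $\eps^{|S|-1}p_S>0$ for all nonempty $S$ and, if $\eps=-1$, its entries are positive.

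We view the vertices as vectors with inner products $G_{ij}$. For $i,j\notin S$ put
\[
M^S_{ij}=\sum_{a,b\in S}G_{ia}(G_S^{-1})_{ab}G_{bj},\qquad G^S_{ij}=G_{ij}-M^S_{ij},
\]
where $G_S$ is the principal submatrix. Thus $G^S$ is the Gram matrix of the components orthogonal to the span of $S$. Over any field, if the principal minors are nonzero, we have the Schur complement identities
\begin{equation}\label{eq:schur}
G^S_{ii}=\frac{p_{Si}}{p_S},\qquad G^S_{ii}G^S_{jj}-(G^S_{ij})^2=\frac{p_{Sij}}{p_S},\qquad M^{Sl}_{ij}=M^S_{ij}+\frac{G^S_{il}G^S_{lj}}{G^S_{ll}}.
\end{equation}

\begin{lemma}\label{lem:minors}
A simplex is Heron if and only if $G$ is rational and $\eps^{|S|-1}p_S$ is a rational square for every nonempty $S$.
\end{lemma}
\begin{proof}
The rationality of $G$ and the conditions with $|S|=2$ say that the edges are rational. For $S\neq\emptyset$, the dihedral angle $\theta$ of the face $Sij$ along $S$ satisfies
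\[
\sin^2\theta=\frac{p_Sp_{Sij}}{p_{Si}p_{Sj}},\qquad \cos^2\theta=\frac{(p_SG^S_{ij})^2}{p_{Si}p_{Sj}}.
\]
Both implications follow by induction on $|S|$.
\end{proof}

For a triangle $S$ with a side $a$ opposite to an angle $\alpha$, the same formula gives $R_S=\sin^2\alpha/\sin^2a$ (resp.\ $-\sin^2\alpha/\sinh^2a$). We call this number the \emph{modulus} of the triangle.

\section{Spherical Heron simplices -- Jacobi parametrization}\label{sec:sphere}

\subsection{Finding the parametrization}
The sum of $P=(s,c,d)$ and $Q=(s',c',d')$ in $E_\kappa$ is
\begin{equation}\label{eq:add}
P+Q=\frac{\big(sc'd'+s'cd,\ cc'-ss'dd',\ dd'-\kappa ss'cc'\big)}{1-\kappa s^2s'^2},
\end{equation}
see \cite[Chapter XXII]{WW}. The denominator equals both $c^2+s^2d'^2$ and $c'^2+s'^2d^2$, so it is never zero. We have $O=(0,1,1)$ and $-P=(-s,c,d)$. The $2$-torsion subgroup $E_\kappa[2]$ consists of the four points with $\sn P=0$, and translation by these only changes the signs of the coordinates. The group $E_1$ is infinite. For $\kappa\neq1$, Mazur's theorem \cite{Mazur} shows that the torsion subgroup modulo $E_\kappa[2]$ is cyclic of order at most $4$.

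From \eqref{eq:add} we get
\begin{equation}\label{eq:cosines}
\begin{aligned}
\cn(P-Q)-\cn P\cn Q&=\sn P\sn Q\,\dn(P-Q),\\
\dn(P-Q)-\dn P\dn Q&=\kappa\sn P\sn Q\,\cn(P-Q).
\end{aligned}
\end{equation}
The link between these formulas and spherical trigonometry goes back to Lagrange.

\begin{lemma}\label{lem:lagrange}
Consider a spherical Heron triangle with sides $a,b,c\neq\pi/2$, opposite angles $\alpha,\beta,\gamma$, and modulus $\kappa$. Then $P=(\sin b,\cos b,\cos\beta)$ and $Q=(\sin c,\cos c,-\cos\gamma)$ lie in $E_\kappa$, and
\[
\cn(P-Q)=\cos a,\qquad \dn(P-Q)=\cos\alpha.
\]
For any $P',Q'\in E_\kappa$ with $\cn P'=\cos b$ and $\cn Q'=\cos c$, we have $\cos a=\cn(P'\pm Q')$ for some choice of sign.
\end{lemma}
\begin{proof}
The points lie in $E_\kappa$ by the law of sines. Read \eqref{eq:cosines} as a linear system for $\cn(P-Q)$ and $\dn(P-Q)$. Its determinant is the denominator in \eqref{eq:add}, and the two laws of cosines say that $(\cos a,\cos\alpha)$ is a solution. Finally, $P',Q'$ differ from $P,Q$ only in the signs of $\sn$ and $\dn$, so the last assertion follows from \eqref{eq:add}.
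\end{proof}

Now take $P_1,\dots,P_m\in E_\kappa$, and let $C_m$ and $D_m$ be the determinants of the matrices $(\cn(P_i-P_j))$ and $(\dn(P_i-P_j))$. Translate so that $P_m=O$, and take the Schur complement of the last diagonal entry. By \eqref{eq:cosines},
\[
C_m=D_{m-1}\prod_{i<m}\sn^2(P_i-P_m),\qquad D_m=\kappa^{m-1}C_{m-1}\prod_{i<m}\sn^2(P_i-P_m).
\]
Induction gives a special case of Frobenius' determinant formula \cite{Frobenius}:
\begin{equation}\label{eq:frob}
\det\big(\cn(P_i-P_j)\big)=\kappa^{\lfloor(m-1)^2/4\rfloor}\prod_{i<j}\sn^2(P_i-P_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sphere}]
By \eqref{eq:frob}, all principal minors of $(\cn(P_i-P_j))$ are nonzero squares. Lemma~\ref{lem:minors} gives the first assertion.

Take a triangle as in the second assertion. Its modulus $\kappa$ is a square, and by Lemma~\ref{lem:lagrange} it is the Jacobi simplex of three points $O,P,Q$. It is enough to show that $E_\kappa$ is infinite. If it is finite, then $E_\kappa/E_\kappa[2]$ is cyclic of order $3$ or $4$.

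If the order is $4$, one of the points $X\in\{P,Q,P-Q\}$ has order $2$ in this quotient. Then $\sn2X=0$, so $\cn X\dn X=0$, and a side or an angle equals $\pi/2$.

If the order is $3$, the cosines of the three sides agree up to sign. Replacing some vertices by their antipodes, we get an equilateral Heron triangle with sides different from $\pi/2$. There is no such triangle by \cite[Theorem 3]{HLM}.
\end{proof}

For $\kappa=1$, formula \eqref{eq:frob} is Cauchy's determinant. It gives the Heron simplices with $\cos d_{ij}=2x_ix_j/(x_i^2+x_j^2)$, where the $x_i$ are distinct positive integers.

\subsection{Simplices of constant modulus}
All triangles of a Jacobi simplex have modulus $\kappa$. We will need a partial converse.

\begin{lemma}\label{lem:converse}
Fix $m$. A spherical Heron simplex of large enough dimension, whose triangles all have the same modulus $\kappa$, has an $m$-dimensional face which is all-right or Jacobi.
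\end{lemma}
\begin{proof}
By Ramsey's theorem, either there is an all-right face of dimension $m$, or we can pass to a large face in which no $G_{ij}$ is zero. Fix a vertex $0$ of that face. By Lemma~\ref{lem:lagrange}, for the other vertices there are $P_i\in E_\kappa$ with $G_{0i}=\cn P_i$ and $G_{ij}=\cn(P_i\pm P_j)$. By Ramsey's theorem again, we may assume that one sign works for all pairs. If it is the minus sign, we are done.

Suppose it is the plus sign, and fix $j,l$. For each other $i$, Lemma~\ref{lem:lagrange} applied to the triangle $ijl$ gives
\[
G_{jl}=\cn(P_j-P_l)\qquad\text{or}\qquad G_{jl}=\cn(2P_i+P_j+P_l).
\]
The second equation has at most $16$ solutions $P_i$. Each occurs for at most two indices $i$, since three would give an equilateral triangle excluded by \cite[Theorem 3]{HLM}. So the first equation holds as soon as there are more than $34$ points $P_i$.
\end{proof}

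\section{Hyperbolic Heron tetrahedra}\label{sec:tetra}

\subsection{Finding the parametrization}
Consider an isosceles hyperbolic triangle with legs $b$, base $a$, and base angles $\beta\in(0,\pi/2)$. Put $T=\tanh b$. Then
\[
x:=\tanh(a/2)=T\cos\beta,\qquad e^a=\frac{1+x}{1-x},
\]
and the Gram determinant is $(\sinh a\sinh b\sin\beta)^2$. So the triangle is Heron exactly when $b$ and $\beta$ are rational, which we now assume.

Take a second isosceles triangle with the same legs $b$ and with data $a',\beta',x'$. Let $G$ be the symmetric $4\times4$ matrix with unit diagonal, $G_{12}=\cosh a$, $G_{34}=\cosh a'$, and all other entries equal to $\cosh b$. Its determinant is
\begin{align*}
p_{1234}&=(\cosh a-1)(\cosh a'-1)\big((\cosh a+1)(\cosh a'+1)-4\cosh^2b\big)\\
&=-\left(\frac{4xx'}{(1-x^2)(1-x'^2)}\right)^2\big((1-x^2)(1-x'^2)\cosh^2b-1\big).
\end{align*}
Since $(1-x^2)\cosh^2b=1+\sinh^2b\sin^2\beta$, the last factor equals
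\[
\sinh^2b\,\sin^2\beta\,\big(1-\kappa\cos^2\beta'\big),\qquad\text{where }\kappa=\frac{1-x^2}{\sin^2\beta}>1.
\]
Let $Q\in E_\kappa$ have nonzero coordinates, and choose $\cos\beta'=|\sn Q|$. Then $\beta'$ is rational and $-p_{1234}$ is a nonzero square. By Section~\ref{sec:gram}, $G$ is the Gram matrix of a hyperbolic Heron tetrahedron with the first triangle as a face.

\subsection{Rank computations}

\begin{lemma}\label{lem:rank}
For all rational $b$ and $\beta$, the point $P=(\sin\beta,\cos\beta,T\cos\beta)$ has infinite order in $E_\kappa$.
\end{lemma}
\begin{proof}
Write $s=\sin\beta$ and $c=\cos\beta$, so that $0<s,c,T<1$. By \eqref{eq:add},
\[
2P=\frac{\big(2Ts,\ 1-T^2s^2,\ T^2(1+c^2)-1\big)}{1+T^2s^2}.
\]
Suppose that $P$ is torsion. As $\sn P$ and $\sn2P$ are nonzero, its order modulo $E_\kappa[2]$ is $3$ or $4$.

If the order is $4$, then $\dn2P=0$, so $1-c^4=(s/T)^2$. This contradicts Fermat's theorem on the equation $X^4-Y^4=Z^2$.

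If the order is $3$, then $\sn2P=\pm\sn P$, which gives $2T-1=(Ts)^2$. Since $1-T^2$ is also a square, the angle $\alpha=\arccos T<\pi/3$ is rational and $2\cos\alpha-1$ is a square. This is the condition for the equilateral triangle of angle $\alpha$ to be Heron, and it has no solution by \cite[Section 3]{LM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tetra}]
A point with a zero coordinate has order dividing $4$. By Lemma~\ref{lem:rank}, all positive multiples $Q$ of $P$ can therefore be used, and they give infinitely many values of $\beta'$.
\end{proof}

The example in the introduction corresponds to $e^b=2$, $\cos\beta=3/5$ and $Q=P$.

\section{Families with square minors}\label{sec:rigid}

This section works under the hypotheses of Theorem~\ref{th:rigid}, with ground field $k$. Put $Y_S=\prod_{i\in S}Y_i$, and let $Y$ be the full product. For $i,j\notin S$, the only entries of $G_{Sij}$ with a pole along $Z_{ij}$ are $G_{ij}=G_{ji}$. Hence
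\begin{equation}\label{eq:pole}
p_{Sij}/p_{ij}=p_S\quad\text{along }Z_{ij}.
\end{equation}
By induction, no $p_S$ is identically zero.

Fix a prime divisor $D$ of $Y$, and let $I$ be the smallest set such that $D$ is pulled back from $Y_I$. If $I\not\subset S$, then $D$ dominates $Y_S$, so nonzero functions on $Y_S$ have order $0$ along $D$. We compute the orders of the minors along $D$ in three lemmas.

\begin{lemma}\label{lem:local}
If $I\subset S$ and $i,j\notin S$ are distinct, then $\ord_DM^S_{ij}\geq0$, $\ord_D(G^S_{ii}G^S_{jj})\geq0$ and $\ord_DG^S_{ij}=0$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. Choose $l\in S$ and put $S'=S\setminus\{l\}$. Then $\ord_DM^{S'}_{ij}\geq0$, either by induction or because $I\not\subset S'ij$.

Let $\mathcal O$ be the local ring of $Y$ at the generic point of $D\cap Z_{ij}$. It is regular of dimension $2$, with parameters $x$ and $y$ defining $D$ and $Z_{ij}$. Since $Z_{ij}$ dominates $Y_i$ and $Y_j$, every nonzero function on $Y_{Si}$ or on $Y_{Sj}$ is a power of $x$ times a unit of $\mathcal O$. In particular
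\[
M^S_{ij}\in\mathcal O[1/x],\qquad G^S_{ii}G^S_{jj}=x^e\cdot\text{unit}
\]
for some $e\in\Z$. Also $G_{ij}=y^{-b}\cdot\text{unit}$, with $b>0$.

Put $\Phi_\pm=G^S_{ij}\pm\sqrt{-p_{Sij}/p_S}$. By hypothesis these are rational functions, and \eqref{eq:schur} gives
\[
\Phi_++\Phi_-=2G_{ij}-2M^S_{ij},\qquad \Phi_+\Phi_-=x^e\cdot\text{unit}.
\]
Thus $\Phi_\pm$ are units of the integrally closed ring $\mathcal O[1/xy]$, that is, monomials in $x,y$ times units of $\mathcal O$. One of them, say $\Phi_+$, has order $-b$ in $y$, and the other has order $b$. Multiplying the first equation by $y^b$ and reducing modulo $y$, we see that $\Phi_+$ has order $0$ in $x$. Therefore
\begin{equation}\label{eq:M}
M^S_{ij}=\big(G_{ij}-\tfrac12\Phi_+\big)+x^ey^b\cdot\text{unit},
\end{equation}
where the term in parentheses is regular along $D$.

Suppose $e<0$. By \eqref{eq:M}, the function $x^{-e}M^S_{ij}$ restricts on $D$ to $y^b$ times a unit of $\mathcal O/x$. By \eqref{eq:schur}, it has the same restriction as $x^{-e}G^{S'}_{il}G^{S'}_{lj}/G^{S'}_{ll}$. The latter function is a power of $x$ times a unit, so its restriction, being nonzero, is a unit of $\mathcal O/x$. This contradicts $b>0$.

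Hence $e\geq0$, and $M^S_{ij}$ is regular along $D$. It thus lies in $\mathcal O$, so $G^S_{ij}=y^{-b}\cdot\text{unit}$.
\end{proof}

\begin{lemma}\label{lem:stable}
If $I\subset S$, $|S|\leq n-3$ and $l\notin S$, then $\ord_Dp_{Sl}=\ord_Dp_S$.
\end{lemma}
\begin{proof}
Choose distinct $i,j\notin Sl$. By Lemma~\ref{lem:local}, the function $M^{Sl}_{ij}-M^S_{ij}=G^S_{il}G^S_{lj}/G^S_{ll}$ is regular along $D$, and its numerator has order $0$. So $\ord_DG^S_{ll}\leq0$ for every $l\notin S$. By the same lemma, the sum of two of these orders is $\geq0$. They therefore all vanish.
\end{proof}

\begin{lemma}\label{lem:three}
If $3\leq|I|\leq n-2$, then $\ord_Dp_I=0$.
\end{lemma}
\begin{proof}
Choose $l\in I$ and put $S=I\setminus\{l\}$. The entries of $G$ and the minor $p_S$ have order $0$ along $D$. Hence $p_I$ and the functions $G^S_{il}$, for $i\notin I$, are regular along $D$.

We claim that $G^S_{il}$ does not vanish on $D$. Otherwise, let $(\xi_a)_{a\in I}$ be a geometric generic point of the image of $D$ in $Y_I$. The function $G_{il}(\cdot,\xi_l)$ on $Y_i$ is then a linear combination of the functions $G_{ia}(\cdot,\xi_a)$, with $a\in S$. It has a pole along a component $\Gamma$ of the fiber of $Z_{il}$ over $\xi_l$, so $\Gamma$ is also a pole of some $G_{ia}(\cdot,\xi_a)$. Thus $\Gamma$ is defined over both $\overline{k(\xi_l)}$ and $\overline{k(\xi_a)}$. Since $|I|\geq3$, the point $(\xi_a,\xi_l)$ is generic in $Y_a\times Y_l$, and these fields meet in $k$. Then $Z_{il}=\Gamma\times Y_l$, which does not dominate $Y_i$. This proves the claim.

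Now choose distinct $i,j\notin I$. The function $M^I_{ij}-M^S_{ij}=G^S_{il}G^S_{lj}\,p_S/p_I$ is regular along $D$ by Lemma~\ref{lem:local}. Hence $\ord_Dp_I\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let $|S|\leq n-2$. If $I\not\subset S$, then $\ord_Dp_S=0$. If $I\subset S$, then $\ord_Dp_S=\ord_Dp_I$ by Lemma~\ref{lem:stable}. This order is zero unless $|I|=2$, by Lemma~\ref{lem:three} and because $p_i=1$. Applying this to $S$ and to its two-element subsets gives $\ord_DR_S=0$ for every $D$. So $R_S$ is constant. By \eqref{eq:pole}, the constant
\[
\frac{R_{1234}}{R_{123}R_{124}}=\frac{p_{1234}\,p_{12}}{p_{123}\,p_{124}\,p_{34}}
\]
takes the value $1$ along $Z_{12}$.
\end{proof}

\section{Simplices of large dimension}\label{sec:large}

We now assume (BL). Suppose that we are given Heron simplices of curvature $\eps$ and of arbitrarily large dimension. We will extract from them a family of the kind studied in Section~\ref{sec:rigid}.

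\subsection{An infinite homogeneous simplex}
Order the vertices of each simplex, and choose rational square roots $q_S$ of the numbers $\eps^{|S|-1}p_S$. Ramsey's theorem and the compactness theorem, used as in the standard construction of indiscernibles \cite[Section 5.1]{TZ}, give an elementary extension $L$ of the ordered field $\Q$ with the following data.
\begin{itemize}
\item A symmetric matrix $(G_{ij})_{i,j\in\Q}$ over $L$ with unit diagonal, and elements $q_S\in L^\times$ with $q_S^2=\eps^{|S|-1}p_S$, for finite nonempty $S\subset\Q$.
\item \emph{Homogeneity}: polynomial relations over $\Q$ among the $G_{ij}$ and $q_S$ are preserved by increasing changes of the indices.
\end{itemize}
We may also impose on all $m$-element sets of indices any first-order condition satisfied by all $m$-vertex faces of the given simplices. Indeed, any finite number of these requirements are met by a suitable face of a large enough given simplex.

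For $1\leq i\leq6$ let $J_i=[i,i+\frac12]\cap\Q$, and choose \emph{copies} $i=i_1<i_2<\cdots$ of $i$ in $J_i$. Let $C=\Q\setminus\bigcup J_i$. For finite $A\subset\bigcup J_i$, let $K_A\subset L$ be the field generated by the $G_{ij}$ and $q_S$ with indices in $C\cup A$, and put $k=K_\emptyset$. By homogeneity, replacing the elements of a subset of $\{1,\dots,6\}$ by copies gives a $k$-isomorphism of the corresponding fields. Bars denote algebraic closures inside $\overline L$.

Suppose that the elements of $B\subset A$ lying in each $J_i$ are consecutive in $A$. Finitely many elements of $K_A$ involve only finitely many indices from $C$. We can therefore move the elements of $A\setminus B$ into $C$, just outside their intervals, without changing the order of the indices involved. We call this \emph{sliding}. It preserves equations and inequations, fixes the given elements of $K_B$, and sends those of $K_{A'}$ into $K_{A'\cap B}$ for $A'\subset A$. Sliding a root of a polynomial, or a linear relation, shows that:
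\begin{enumerate}
\item[(i)] $K_B$ is algebraically closed in $K_A$;
\item[(ii)] for $B_0\subset B$, the fields $K_B$ and $K_{B_0\cup(A\setminus B)}$ are linearly disjoint over $K_{B_0}$.
\end{enumerate}

\subsection{Fibered powers}
The \emph{locus} of a tuple over a field is the variety of which it is a generic point. We count a point as being of general type. We use the following facts over algebraically closed fields of characteristic $0$.
\begin{enumerate}
\item[(F1)] If the locus of a tuple is of general type, so is its locus over any larger algebraically closed field. This is the standard fact that subvarieties through a generic point of a variety of general type are of general type.
\item[(F2)] A fibration with base and geometric generic fiber of general type has total space of general type \cite{Kollar}.
\item[(F3)] Consider a family whose geometric generic fiber $X$ is of general type and has dimension $\delta>0$. For large $r$, its $r$-th fibered power dominates a variety of general type of dimension $r\delta+\nu$. Here $\nu\geq0$ is the variation of the family, which vanishes only if $X$ is birational to a variety defined over the ground field. See \cite[Theorems 0.1 and 3.1]{Abr} and \cite[Section 2]{Kollar}.
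\item[(F4)] There are only finitely many dominant rational maps from a given variety to a given variety of general type \cite{KO}.
\end{enumerate}
By (F1) and (F2), a compositum of function fields of general type is of general type.

\begin{lemma}\label{lem:BL}
Let $k'\subset L$ be a field. Let $z_1,z_2,\dots$ be tuples in $L$ which are independent generic points of one geometrically irreducible $k'$-variety. Then $\overline{k'}(z_1)$ has no subfield of general type and positive transcendence degree over $\overline{k'}$.
\end{lemma}
\begin{proof}
Suppose it has one. The compositum of its Galois conjugates is of general type and descends to a field $k'(w_1)\subset k'(z_1)$. Let $w_b$ be the corresponding tuple in $k'(z_b)$, and choose a finite tuple $u$ in $k'$ such that the locus of $w_1$ is defined over $\Q(u)$.

The locus $V$ of $(u,w_1,\dots,w_r)$ over $\Q$ is geometrically irreducible, and it is birational to the $r$-th fibered power of a family of varieties of general type. Since $L$ is an elementary extension of $\Q$, a polynomial vanishing on $V(\Q)$ vanishes on $V(L)$, hence at the generic point. So $V(\Q)$ is Zariski dense. For large $r$, this contradicts (F3) and (BL).
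\end{proof}

\begin{lemma}\label{lem:split}
Let $i\in S\subset\{1,\dots,6\}$ and $S'=S\setminus\{i\}$. Let $x$ be a finite tuple in $K_S$ whose locus over $\overline{K_iK_{S'}}$ is of general type. Then $x$ lies in $K_iK_{S'}$.
\end{lemma}
\begin{proof}
Let $e$ be the dimension of this locus. Choose finite tuples $t$ in $K_{S'}$ and $y$ in $K_i$ such that the locus of $x$ over $K_iK_{S'}$ is defined over $k(y,t)$. Enlarge $y$ so that the locus of $(t,x)$ over $K_i$, which is geometrically irreducible by (i), is defined over $k(y)$.

Let $\theta_1,\dots,\theta_\tau$ be a transcendence basis of $k(t)/k$. It remains algebraically independent over $K_i$ by (ii). For a general sextic $h$ over $\Q$, the $h(\theta_j)$ are independent modulo squares in $\overline{K_i}(t,x)$. Let $t'$ consist of $t$ and their square roots. The locus $T'$ of $t'$ over $\overline k$ is generically finite over a product of curves of genus $2$, so it is of general type. The locus $X$ of $(t',x)$ over $\overline{K_i}$ is defined over $k(y)$, has dimension $\tau+e$, and is of general type by (F2).

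We first show that
\begin{equation}\label{eq:weak}
x\text{ lies in }\overline{K_i}\,\overline{K_{S'}}.
\end{equation}
This is clear if $\tau+e=0$. Otherwise, view $X$ as a family over the locus of $y$ over $\overline k$, and take $r$ and $\nu$ as in (F3). For $1\leq a\leq r$, let $S'_a=\{j_a:j\in S'\}$, and let $t_a,x_a$ be the corresponding copies of $t,x$. Form $t'_a$ from $t_a$ as before. By (ii), the tuples $(t'_a,x_a)$ are independent generic points of $X$. So the field generated over $\overline k$ by $y$ and these tuples contains a generic point $w$ of a variety of general type of dimension $r(\tau+e)+\nu$. Over $k(t_1,\dots,t_r)$, the transcendence degree of $w$ is at least $re+\nu$.

Put $k'=K_{S'_1\cup\dots\cup S'_r}$ and $z=(y,x_1,\dots,x_r)$. By (ii), $y$ is independent of $k'$ over $k$. Moreover, $x_a$ still has transcendence degree $e$ over the field generated by $k'$, $K_i$ and the other $x_{a'}$. Indeed, sliding the other $S'_{a'}$ into $C$ turns a polynomial relation over that field into one over $K_iK_{S'_a}$. Hence $z$ has the same transcendence degree over $k'$ as over $k(t_1,\dots,t_r)$, and so does $w$. By (F1), the subfield $\overline{k'}(w)$ of $\overline{k'}(z)$ is of general type, and its transcendence degree is at least $re+\nu$.

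Replacing $i$ by its copies turns $z$ into tuples $z_1,z_2,\dots$. By (i) and (ii), Lemma~\ref{lem:BL} applies to them, and it gives $e=\nu=0$. So $X$ is birational to a variety $X_0$ defined over $\overline k$. By (F4), the generically finite map $X_0\dashrightarrow T'$ has finitely many conjugates over $\overline k$, so it is defined over $\overline k$. The point of $X_0$ corresponding to $(t',x)$ is therefore algebraic over $k(t)$. This proves \eqref{eq:weak}.

It remains to remove the bars. We claim that $\overline{K_i}\cap K_S\overline{K_{S'}}=\overline kK_i$. Write an element of the left side as $\alpha=P(\beta)$, with $\beta\in\overline{K_{S'}}$ and $P$ a polynomial over $K_S$. Let $f$ and $g$ be the minimal polynomials of $\alpha$ over $K_i$ and of $\beta$ over $K_{S'}$. By (i), $g$ is irreducible over $K_S$, so it divides $f\circ P$. Sliding $S'$ into $C$ fixes $f$, turns $g$ into a polynomial over $k$, and turns $P$ into one over $K_i$. So $f$ has a root in $\overline kK_i$. This field is Galois over $K_i$, which proves the claim.

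By the claim, $\overline{K_i}$ and $K_S\overline{K_{S'}}$ are linearly disjoint over $\overline kK_i$. With \eqref{eq:weak}, this puts $x$ in $K_i\overline{K_{S'}}$. By (i), the fields $\overline{K_{S'}}$ and $K_S$ are linearly disjoint over $K_{S'}$, so $x$ lies in $K_iK_{S'}$.
\end{proof}

\subsection{Separating the vertices}

\begin{proposition}\label{prop:separate}
For $S\subset\{1,\dots,6\}$, the field $K_S$ is the compositum over $k$ of the $K_i$ with $i\in S$.
\end{proposition}
\begin{proof}
It is enough to show that each $g=G_{ij}$, with $1\leq i<j\leq6$, is algebraic over $K_iK_j$. Then $K_S$ is algebraic over the compositum, Lemma~\ref{lem:split} gives $K_S=K_iK_{S\setminus\{i\}}$, and we conclude by induction.

Suppose that $g$ is transcendental over $K_iK_j$. For a finite nonempty set $A$ of negative rationals and $v\notin A$, put $r_v(A)=q_{Av}/q_A$. By \eqref{eq:schur}, $p_{Aij}$ is a quadratic polynomial in $g$ over $K_iK_j$, with the distinct roots
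\begin{equation}\label{eq:roots}
M^A_{ij}\pm r_i(A)r_j(A).
\end{equation}

We claim that infinitely many roots occur as $A$ varies. If not, $\rho(A)=r_i(A)^2r_j(A)^2$ takes finitely many values, and we choose $A$ to minimize it. By \eqref{eq:schur},
\[
r_v(Ac)^2=r_v(A)^2-\big(G^A_{vc}/r_c(A)\big)^2.
\]
So enlarging a set never increases $\rho$, and it decreases $\rho$ if it changes the orthogonal projection of the vertex $i$ to the span of the set. For a large integer $N$, the translates $A,A-N,A-2N,\dots$ lie in disjoint intervals. Two of them have the same value of $\rho$, so all do by homogeneity. Thus $A'=A-N$ is also a minimizer. The projection of $i$ to the span of $A\cup A'$ then lies in the span of $A$ and in that of $A'$, so it is zero. Hence $G_{ci}=0$ for $c\in A$, and $g=0$ by homogeneity. This contradiction proves the claim.

Choose sets $A_1,\dots,A_s$ giving at least five distinct roots \eqref{eq:roots}, and put $x=(g,q_{A_1ij},\dots,q_{A_sij})$. Its locus over $\overline{K_iK_j}$ is a multiquadratic cover of the line with at least five branch points, so it has genus at least $2$. Lemma~\ref{lem:split} gives $g\in K_iK_j$, a contradiction.
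\end{proof}

\begin{proposition}\label{prop:modulus}
There is a $\kappa\in L$ such that $R_S=\kappa$ whenever $|S|=3$, and $R_S=\kappa^2$ whenever $|S|=4$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:separate} and (ii), there are smooth projective $\overline k$-varieties $Y_i$, with $\overline k(Y_i)\subset\overline kK_i$, such that $G_{ij}$ and $q_S$ are rational functions on $Y_i\times Y_j$ and $Y_S$ respectively, for all indices in $\{1,\dots,6\}$.

Suppose first that each of these $G_{ij}$, for $i\ne j$, has a pole along a divisor dominating both factors. By Theorem~\ref{th:rigid} and (i), we have $R_{123}\in k$. So it is unchanged when one index is replaced by a copy. By homogeneity, $R_S$ takes the same value $\kappa$ on all triples. Theorem~\ref{th:rigid} then gives $R_{1234}=\kappa^2$, and we are done.

Suppose now that one of these $G_{ij}$ has no such pole. It is then regular on a product of dense open subsets of $Y_i$ and $Y_j$. For all pairs of indices, put $f_{uv}=G_{uv}+\sqrt{-\eps}\,q_{uv}$, so that $f_{uv}+f_{uv}^{-1}=2G_{uv}$. By normality, $f_{ij}$ is a unit on this product. By Rosenlicht's theorem \cite{Rosenlicht}, it is a function on $Y_i$ times a function on $Y_j$. Taking copies of $i$ and $j$ and using homogeneity, we find
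\[
f_{uv}f_{u'v'}=f_{uv'}f_{u'v}\qquad\text{whenever }u<u'<v<v'.
\]
In particular, for $1\leq u<v\leq6$,
\[
f_{uv}=a_ub_v,\qquad\text{with } a_u=f_{u7}/f_{07}\in\overline kK_u,\quad b_v=f_{0v}\in\overline kK_v.
\]
We enlarge the $Y_u$ so that $a_u$ and $b_u$ are functions on them. By (ii) and homogeneity, one $a_u$ is constant if and only if $f_{uv}$ is independent of $u$ for all rational $u<v$, and then all $a_u$ are constant. The analogous statement holds for the $b_v$.

We have the factorization, also used in \cite[Section 2]{LM},
\[
4(f_{12}f_{13}f_{23})^2p_{123}=(f_{12}f_{13}f_{23}-1)(f_{12}f_{13}-f_{23})(f_{12}f_{23}-f_{13})(f_{13}f_{23}-f_{12}).
\]
View it as an identity on $Y_1$ over the ground field $\overline{K_{23}}$. The last two factors are constant multiples of $a_1$. So
\[
(\lambda a_1^2-1)(\mu a_1^2-1),\qquad\text{where }\lambda=b_2b_3f_{23},\quad\mu=b_2b_3/f_{23},
\]
is a square. Here $\lambda\neq\mu$, because $p_{23}\neq0$.

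Suppose that $a_1$ is not constant. Its fibers over values outside $\overline k$ are nonempty and reduced, so $\lambda,\mu\in\overline k$. Then $(a_2b_3)^2=\lambda/\mu$ lies in $\overline k$. This makes $a_2$ constant, and hence $a_1$ too, a contradiction. So the $a_u$ are constant, and by symmetry so are the $b_v$.

All off-diagonal entries of $G$ therefore equal one element $g$, and
\[
p_S=(1-g)^{|S|-1}\big(1+(|S|-1)g\big).
\]
Taking $|S|=1,3,5,7$ shows that $1,1+2g,1+4g,1+6g$ are squares in $L$. By the theorem of Fermat and Euler, four rational squares in arithmetic progression are equal, and the same holds in $L$. So $g=0$, and the proposition holds with $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) If there were hyperbolic Heron simplices of arbitrarily large dimension, we could take $\eps=-1$ above. Then $p_{1234}$ and the six minors $p_{ij}$ with $i<j\leq4$ are negative in $L$, so $R_{1234}<0$. This contradicts Proposition~\ref{prop:modulus}.

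(b) Fix $m'$. Suppose there are spherical Heron simplices of arbitrarily large dimension with no face on $m'$ vertices whose triangles all have the same modulus. We can impose this condition on the homogeneous simplex, which again contradicts Proposition~\ref{prop:modulus}. So every spherical Heron simplex of large enough dimension has such a face. For $m'$ large in terms of $m$, Lemma~\ref{lem:converse} completes the proof.
\end{proof}

\end{document}
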